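\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Solid angles and the boundary regularity of Seifert hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

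\begin{document}

\begin{abstract}
The level sets of the solid angle map of a closed oriented $M^n\subset\R^{n+2}$ are Seifert hypersurfaces for $M$. We find their optimal regularity at the boundary; the threshold for $C^1$ regularity is a square Dini condition on $M$. The construction extends to Reifenberg flat sets, fails for some Lipschitz knots, and yields, up to isotopy, exactly the hypersurfaces without closed components.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A classical link bounds a compact oriented surface \cite{Seifert}, and a smooth closed oriented manifold $M^n\subset\R^{n+2}$ bounds a compact oriented hypersurface \cite{Erle}. Magnetostatics suggests a canonical choice. The solid angle under which $M$ is seen from a point, divided by the volume of the unit sphere, defines a harmonic map
\[\Phi\colon\R^{n+2}\setminus M\to\R/\Z.\]
For $n=1$ this is the scalar potential of a current flowing along $M$; see \cite{Maxwell}. We assume that $n\ge1$, allow $M$ to be disconnected, and put
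\[\Sigma_t=\Phi^{-1}(t)\cup M.\]

Borodzik, Dangskul and Ranicki \cite[Theorem 1.1]{BDR}, extending \cite{Dee}, proved that if $M$ is smooth and $t\ne0$ is a non-critical value, then $\Sigma_t$ is a possibly disconnected Seifert hypersurface of finite volume. Their proof shows that $\Sigma_t$ is a topological submanifold which is smooth off $M$, but it gives no tangent planes along $M$. They also showed that the radial derivative of $\Phi$ diverges logarithmically near a round circle. For smooth knots in $\R^3$, Binysh and Alexander \cite{BA} described the framing induced by $\Phi$ and a correction of order $r\log r$ at distance $r$ from the knot, which corresponds to a classical term in the theory of vortex filaments \cite{Saffman}. Badran \cite{Badran} studied the analogous harmonic maps on closed manifolds and expanded their energy near a singular set of class $C^{1,1}$.

In this paper we ask how smooth $M$ has to be, how smooth $\Sigma_t$ is along $M$, and which hypersurfaces are obtained.

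A non-empty compact set $M\subset\R^{n+2}$ is \emph{$\delta$-flat}, in the sense of Reifenberg, if there is $r_0>0$ with the following property. For $y\in M$ and $r\le r_0$ there is an affine $n$-plane $V(y,r)$ through $y$ such that every point of $M\cap B(y,r)$ is within $\delta r$ of $V(y,r)$, and every point of $V(y,r)\cap B(y,r)$ is within $\delta r$ of $M$. For small $\delta$ such a set is a closed topological manifold \cite{Reif}. Closed $C^1$ submanifolds are $\delta$-flat for every $\delta>0$. A snowflake curve with small angles is $\delta$-flat too, although its Hausdorff dimension exceeds one. The solid angle of an oriented $\delta$-flat set is defined in Section~\ref{sec:def}. We write $|t|$ for the distance from $t$ to $0$ in $\R/\Z$.

\begin{theorem}\label{thm:flat}
There is $\delta_n>0$ such that the following holds for every oriented $\delta_n$-flat set $M\subset\R^{n+2}$.
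\begin{itemize}
\item The map $\Phi$ has finitely many critical values.
\item If $t\neq0$ is non-critical, then $\Sigma_t$ is a compact, oriented, locally flat topological submanifold with boundary $M$, real analytic off $M$. It has no closed components. In particular, it is connected if $M$ is.
\item There is a constant $C$ such that $\vol_{n+1}\Phi^{-1}(t)\le C/|t|$ for all $t\ne0$, critical or not.
\end{itemize}
\end{theorem}

The order $1/|t|$ is sharp; see Remark~\ref{rem:infinity}, which also treats $t=0$. Flatness cannot be replaced by a Lipschitz condition: there is a Lipschitz unknot in $\R^3$ for which no $\Sigma_t$ is a topological surface, although the volume bound survives (Section~\ref{sec:lip}).

Our main result concerns the regularity along $M$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$, constant on $[1,\infty)$. A closed $C^1$ submanifold is \emph{of class $C^{1,\omega}$} if its tangent planes at any two points $y,z$ make an angle at most $C\omega(|y-z|)$. Set
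\[\omega^*(r)=\int_0^r\frac{\omega(s)^2}{s}\,ds+r\int_r^\infty\frac{\omega(s)}{s^2}\,ds.\]
We call $\omega$ \emph{square Dini} if the first integral converges. If $\Sigma_t$ is a $C^1$ submanifold with boundary, with unit normal $\nu$, we put
\[\mu_t(r)=\sup\{|\nu(x)-\nu(x')|\colon x,x'\in\Sigma_t,\ |x-x'|\le r\}.\]

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus. Below, $M\subset\R^{n+2}$ is closed and oriented, $t\ne0$ is a non-critical value, $r$ is small, and the constants $c,C>0$ do not depend on $r$.
\begin{itemize}
\item If $\omega$ is square Dini and $M$ is of class $C^{1,\omega}$, then $\Sigma_t$ is a $C^1$ submanifold with boundary $M$, and $\mu_t(r)\le C\omega^*(r)$.
\item For every square Dini $\omega$ there is $M$ of class $C^{1,\omega}$ such that $\mu_t(r)\ge c\,\omega^*(r)$, except for at most two values of $t$.
\item If $\omega$ is not square Dini, there is $M$ of class $C^{1,\omega}$ for which no $\Sigma_t$ is a $C^1$ submanifold with boundary.
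\item For every $M$ of class $C^2$ we have $cr\log\frac1r\le\mu_t(r)\le Cr\log\frac1r$, except for at most two values of $t$.
\end{itemize}
\end{theorem}

Thus $\Sigma_t$ is of class $C^{1,\alpha}$ whenever $M$ is, for $0<\alpha<1$. For $\omega(r)\sim(\log\frac1r)^{-\gamma}$ the threshold is $\gamma=\frac12$, whereas the usual Dini condition would require $\gamma>1$. Even if $M$ is real analytic, at most two of the $\Sigma_t$ are of class $C^{1,1}$. So the words `smooth up to boundary' in \cite{BDR} cannot be read as including the boundary.

Finally, Theorem~\ref{thm:flat} contains the only topological restriction on $\Sigma_t$.

\begin{theorem}\label{thm:real}
Let $S\subset\R^{n+2}$ be a smooth compact oriented hypersurface with non-empty boundary. Then $S$ is $C^1$ isotopic to $\Sigma_t$, for some smooth $M$ and some non-critical $t\ne0$, if and only if $S$ has no closed components. One can take $t=\frac12$.
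\end{theorem}

Two observations drive the proofs. First, near $M$ the map $e^{2\pi i\Phi}/(2\pi|\nabla\Phi|)$ is close, at every scale, to an orthogonal projection onto $\C$. Second, when the values of $\Phi$ at two opposite points of a meridian are added, the first order effect of the bending of $M$ cancels. This is the source of the square in $\omega^*$. Potentials are used as regularized distances in \cite{DEM}, and square summability conditions occur in the parametrization of flat sets \cite{DT}.

The paper is organized as follows. Section~\ref{sec:def} defines $\Phi$ for flat sets. Sections~\ref{sec:near} and~\ref{sec:far} describe it near $M$ and away from $M$. In Section~\ref{sec:bv} we study its boundary values for $M$ of class $C^{1,\omega}$, and in Section~\ref{sec:ex} we compute the examples which show that our estimates are sharp. Sections~\ref{sec:thin} and~\ref{sec:lip} deal with thin hypersurfaces and with Lipschitz embeddings. The three theorems are deduced in Section~\ref{sec:proofs}.

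\section{Definition of $\Phi$ for a flat set}\label{sec:def}

We write $d(x)=\dist(x,M)$, $\sigma_k=\vol_kS^k$ and $\sigma=\sigma_{n+1}$. In this section and the next, $c$ and $C$ denote positive constants depending only on $n$, while $C_M$ may depend on $M$.

\subsection{The Biot--Savart formula}
Let $\Sec_x(z)=(z-x)/|z-x|$. The pull-back of the volume form of $S^{n+1}$ under $\Sec_x$ is the closed form
$\Omega_x=|z-x|^{-n-2}\det(z-x,\cdot,\dots,\cdot)$.
For an integral Lipschitz $(n+1)$-chain $T$ missing $x$, set
\[\wt\Phi_T(x)=\frac1\sigma\int_T\Omega_x.\]
This is a harmonic function of $x$. By the area formula it is the mean over $S^{n+1}$ of the local degree of $\Sec_x|_T$, so it is an integer if $\partial T=0$. If $M=\partial T$, then by definition $\Phi=\wt\Phi_T\bmod1$.

The derivative of $\Omega_x$ with respect to $x$ in a direction $v$ is $-d\iota_v\Omega_x$. Stokes' formula gives the classical identity
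\begin{equation}\label{eq:BS}
\partial_v\Phi(x)=\frac1\sigma\int_M\frac{\det(v,z-x,\tau_1,\dots,\tau_n)}{|z-x|^{n+2}}\,dz,
\end{equation}
where $\tau_1,\dots,\tau_n$ is a positive orthonormal basis of $T_zM$.

Given an oriented $n$-plane $V$ and $y\in V$, we use positive orthonormal coordinates $(\zeta,w)\in\C\times\R^n$ in which $y=0$ and $V=\{0\}\times\R^n$. Since $\int_{\R^n}(|\zeta|^2+|w|^2)^{-(n+2)/2}dw=\sigma/(2\pi|\zeta|^2)$, the right hand side of \eqref{eq:BS} with $V$ in place of $M$ equals $\partial_v\Phi_V$, where
\[\Phi_V=\frac{\arg\zeta}{2\pi}.\]
We will compare $\Phi$ with $\Phi_V$ on the sets
\[A_L=A_L(y,r,V)=\{x\colon|x-y|\le Lr,\ \dist(x,V)\ge r/L\},\qquad L=10,20.\]
Any two points $x,x'\in A_L$ are joined in $A_L$ by a path of length at most $C|x-x'|$.

\subsection{The Smoothing Lemma}
Let $M$ be $\delta$-flat with $\delta$ small. Put $r_j=2^{-j}$ and $V_j(y)=V(y,100r_j)$ for large $j$. The next lemma is Reifenberg's construction \cite{Reif}; see also \cite{DT,HW}. We recall the argument, because we need the approximating manifolds.

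\begin{lemma}[Smoothing Lemma]\label{lem:smooth}
For large $j$ there are smooth closed $n$-manifolds $M_j\subset\{d\le C\delta r_j\}$ and diffeomorphisms $\pi_j\colon M_j\to M_{j+1}$ such that:
\begin{itemize}
\item[(a)] for $y\in M$, the manifold $M_j$ coincides in $B(y,10r_j)$ with the graph of a function $f$ on $V_j(y)$ with $|f|+r_j|Df|+r_j^2|D^2f|\le C\delta r_j$;
\item[(b)] $\pi_j$ moves points by at most $C\delta r_j$, and it multiplies distances not exceeding $r_j$ by a factor between $1-C\delta$ and $1+C\delta$;
\item[(c)] the maps $\pi_k\circ\dots\circ\pi_j$ converge uniformly, as $k\to\infty$, to a homeomorphism $M_j\to M$.
\end{itemize}
\end{lemma}
\begin{proof}
By flatness, if $y,y'\in M$ and $|y-y'|\le30r_j$, then the planes $V_j(y)$, $V_j(y')$ and $V_{j+1}(y)$ are $C\delta r_j$-close in $B(y,50r_j)$. Choose a maximal $r_j$-separated set $\{y_i\}\subset M$. Choose smooth functions $\chi_i\ge0$ supported in $B(y_i,3r_j)$, with $|D^k\chi_i|\le Cr_j^{-k}$ for $k\le2$ and with sum $1$ on $U=\{d<r_j\}$. Let $P_i$ be the linear orthogonal projection onto the normal plane of $V_j(y_i)$. For $x\in U$, the matrix $\sum\chi_i(x)P_i$ has two eigenvalues near $1$, and the others are near $0$. Let $P(x)$ be the spectral projection belonging to the former. Define $M_j$ as the zero set in $U$ of
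\[G(x)=P(x)\sum\chi_i(x)P_i(x-y_i).\]
Let $Q$ be the projection onto the normal plane of $V_j(y)$. On $U\cap B(y,20r_j)$ the equation $G=0$ is equivalent to $QG=0$, and the $k$-th derivative of $QG(x)-Q(x-y)$ is at most $C\delta r_j^{1-k}$ for $k\le2$. The implicit function theorem gives (a) and $M_j\subset\{d\le C\delta r_j\}$.

Let $\pi_j$ be the nearest point projection. In $B(y,4r_j)$ both $M_j$ and $M_{j+1}$ are graphs over $V_j(y)$ with bounds as in (a). In these coordinates $\pi_j$ moves points by at most $C\delta r_j$, and its derivative is $C\delta$-close to the identity. So it is a diffeomorphism satisfying (b).

The limit in (c) exists by (b). It maps into $M$, and its image is compact and dense in $M$. The images in $M_k$ of two distinct points cannot be $r_k$-close for all $k$, because $1-C\delta>\frac12$. Once they are more than $r_k$ apart, each moves by at most $C\delta r_k$ in total. Hence the limit is injective.
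\end{proof}

For $\delta\le\lambda<1$, $y\in M$ and $R\le r_0$, the set $M\cap B(y,R)$ is covered by $C\lambda^{-n}$ balls of radius $\lambda R$ centered on $M$. Fix $\lambda$ with $C\le\lambda^{-1/2}$ and iterate. We find that, for $r\le R$,
\begin{equation}\label{eq:cover}
M\cap B(y,R)\text{ is covered by }C(R/r)^{n+1/2}\text{ balls of radius $r$ centered on }M.
\end{equation}
Thus $M$ has $(n+1)$-dimensional measure zero, its complement is connected, and
\begin{equation}\label{eq:mass}
\vol_n(M_j\cap B(y,R))\le CR^n(1+R/r_j)^{1/2}\quad(R\le r_0/2),\qquad\vol_nM_j\le C_Mr_j^{-1/2}.
\end{equation}

Suppose $M$ is oriented. Orient $M_j$ by (c), and let $\Phi_j$ be its solid angle map. Let $T_j$ be the chain swept out by the segments from $z\in M_j$ to $\pi_j(z)$, so that $\partial T_j=M_{j+1}-M_j$. Its parametrization by $M_j\times[0,1]$ has Jacobian at most $C\delta r_j$. Hence $T_j$ has volume at most $C_Mr_j^{1/2}$, and these volumes are summable.

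\begin{definition}\label{def:phi}
The \emph{solid angle map} of $M$ is
\[\Phi=\lim_{k\to\infty}\Phi_k=\Phi_j+\sum_{k\ge j}\wt\Phi_{T_k}\bmod1,\]
where, near a given point outside $M$, the index $j$ is large.
\end{definition}

The convergence is locally uniform, so $\Phi$ is harmonic and the derivatives converge too. Outside a large ball $\Phi$ has a real lift $\wt\Phi=O(|x|^{-n-1})$.

The limit has the usual geometric meaning. Let $T$ be a chain which misses $x$ and is bounded by $M_j$. By (c), the homotopies $T_j,T_{j+1},\dots$ concatenate, and together with $T$ they form a continuous singular chain bounded by $M$. The local degree of its radial projection is defined off the null set $\Sec_x(M)$. Almost everywhere it is the sum of the degrees of the pieces, and this sum converges in $L^1$. So its mean is $\Phi(x)$ modulo $1$. Another chain bounded by $M$ changes the degree by a constant integer. In particular, $\Phi$ does not depend on the $M_j$, and it is the usual map if $M$ is of class $C^1$.

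\section{Behavior of $\Phi$ near a flat set}\label{sec:near}

\subsection{Comparison with a plane}

\begin{lemma}[Comparison Lemma]\label{lem:comp}
For every $\eps>0$ there is $\delta=\delta(n,\eps)>0$ with the following property. If $M$ is oriented and $\delta$-flat, there is $r_*>0$ such that for all $y\in M$ and $r<r_*$ some oriented $n$-plane $V\ni y$ satisfies
\[|d-\dist(\cdot,V)|\le\eps r\ \text{ on }B(y,20r),\qquad|\nabla\Phi-\nabla\Phi_V|\le\eps/r\ \text{ on }A_{20}(y,r,V).\]
\end{lemma}
\begin{proof}
Fix $K\ge100$ and choose $j$ with $Kr\le r_j<2Kr$. Take $V=V_j(y)$, oriented like the graph $M_j$. If $K\delta$ is small, the first inequality follows from flatness. Moreover, $|z-x|\ge c(r+|z-y|)$ whenever $x\in A_{20}$ and $z$ lies on $V$ or within $C\delta r_j$ of $M$.

Compare \eqref{eq:BS} for $M_j$ and for $V$. By Lemma~\ref{lem:smooth}(a), the parts over the disc $|w|\le r_j$ differ by at most
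\[C\int_{\R^n}\left(\frac{\delta r_j}{(r+|w|)^{n+2}}+\frac{\delta}{(r+|w|)^{n+1}}\right)dw\le\frac{CK\delta}r.\]
The rest of $V$ contributes at most $C/r_j$. We split the rest of $M_j$ into dyadic shells about $y$. By \eqref{eq:mass} it contributes at most
\[C\sum_{m\ge0}\frac{2^{m/2}}{2^mr_j}+C_Mr_j^{-1/2}\le\frac C{Kr}+C_Mr^{-1/2}.\]
In the same way, for $k\ge j$,
\[|\nabla\wt\Phi_{T_k}(x)|\le C\delta r_k\int_{M_k}\frac{dz}{(r+|z-y|)^{n+2}}\le\frac{C\delta r_k}{r^2}\Big(1+\frac r{r_k}\Big)^{1/2}+C_Mr_k^{1/2}.\]
The sum over $k\ge j$ is at most $CK\delta/r+C_M$. Altogether
\[r|\nabla\Phi-\nabla\Phi_V|\le C/K+CK\delta+C_Mr^{1/2}\quad\text{on }A_{20}.\]
Choose first $K$, then $\delta$, and then $r_*$.
\end{proof}

\subsection{The Open Book Lemma}
Fix a small $\eps=\eps(n)$ and put $\delta_n=\delta(n,\eps)$. By the Comparison Lemma with $r=d(x)$, there are no critical points $x$ with $d(x)<r_*$. Define
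\[F=\frac{e^{2\pi i\Phi}}{2\pi|\nabla\Phi|}\ \text{ on }\{0<d<r_*\},\qquad F=0\ \text{ on }M.\]
The same expression for $\Phi_V$ is $\zeta$. On $A_{20}$ the harmonic map $\Phi-\Phi_V$ is within $C\eps$ of a constant, which we remove by rotating the coordinate $\zeta$. Interior estimates for harmonic functions then give
\begin{equation}\label{eq:F}
|D^k(F-\zeta)|\le C\eps r^{1-k}\quad\text{on }A_{10},\qquad k=0,1,2.
\end{equation}
In particular $|F|=(1+O(\eps))d$, the map $F$ is continuous, and it is a submersion off $M$. Let $D\subset\C$ be the closed disc of radius $r_*/4$ about $0$. Then $N=F^{-1}(D)$ is a compact neighborhood of $M$.

\begin{lemma}[Open Book Lemma]\label{lem:book}
There is a retraction $p\colon N\to M$ such that $(p,F)\colon N\to M\times D$ is a homeomorphism. For every $t$, it takes $\Sigma_t\cap N$ to the product of $M$ and a radius of $D$.
\end{lemma}
\begin{proof}
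Let $X$ be the vector field on $N\setminus M$ which is orthogonal to the fibers of $F$ and satisfies $DF(X)=F$. By \eqref{eq:F} we have $|X|\le2|F|$, and on $A_{10}$ the derivative of $X-(\zeta,0)$ is at most $C\eps$. The flow $\phi_\tau$ of $-X$ satisfies $F\circ\phi_\tau=e^{-\tau}F$. It exists for all $\tau\ge0$ and maps the compact fiber $L_b=F^{-1}(b)$, $b\in D\setminus\{0\}$, onto $L_{e^{-\tau}b}$. As $\tau\to\infty$, it converges uniformly to a map $p$ with values in $M$, and
\begin{equation}\label{eq:p}
|p(x)-x|\le2|F(x)|.
\end{equation}
So $p$ extends by the identity to a retraction of $N$. Since $N$ is compact, it suffices to show that each $p\colon L_b\to M$ is a bijection.

Let $y\in M$ and apply \eqref{eq:F} with $r=|b|$. On the disc $\{|\zeta-b|\le r/2,\ w=0\}$ the map $F$ is close to $\zeta$, so it takes the value $b$. By \eqref{eq:p}, the point $y$ is within $4|b|$ of $p(L_b)$. But the compact set $p(L_b)$ does not change when $b$ is replaced by $e^{-\tau}b$. Hence $p(L_b)=M$.

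Now let $x,x'\in L_b$ with $0<|x-x'|\le5|b|$. Apply \eqref{eq:F} with $r=|b|$ and with $y$ nearest to $x$. Both points lie in $A_{10}$ and have $\zeta=b+O(\eps r)$, so the segment between them lies in $A_{10}$. Since $F(x)=F(x')$, the mean value inequality gives $|\zeta(x)-\zeta(x')|\le C\eps|x-x'|$. Therefore
\[|X(x)-X(x')|\le C\eps|x-x'|\le\tfrac12|x-x'|.\]
It follows that, for any distinct $x,x'\in L_b$, the ratio $|\phi_\tau(x)-\phi_\tau(x')|/(e^{-\tau}|b|)$ grows at least like $e^{\tau/2}$ as long as it is below $5$. So it is at least $5$ at some time, and then \eqref{eq:p} gives $p(x)\ne p(x')$.
\end{proof}

\begin{lemma}\label{lem:volnear}
For all $t$ we have $\vol_{n+1}(\Phi^{-1}(t)\cap N)\le C_M$.
\end{lemma}
\begin{proof}
By \eqref{eq:cover}, the shell $\{r/2\le d\le r\}$ is covered by $C_Mr^{-n-1/2}$ balls $B(y,2r)$ with $y\in M$. By \eqref{eq:F}, the part of $\Phi^{-1}(t)$ lying in the shell and in one such ball is contained in a graph of bounded slope over a hyperplane. Its volume is at most $Cr^{n+1}$. The shell thus contributes at most $C_Mr^{1/2}$, and we sum over dyadic $r$.
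\end{proof}

\section{Behavior of $\Phi$ away from $M$}\label{sec:far}

From now on all constants may depend on $M$. We use two properties of globally subanalytic sets; see \cite{vdDM}. Such a subset of $\R$ is a finite union of points and intervals, and the members of a globally subanalytic family have a bounded number of connected components.

\begin{proposition}\label{prop:far}
For $\rho>0$ let $U=\{d\ge\rho\}$. The critical points of $\Phi$ in $U$ give finitely many critical values. For $t\ne0$, the set $\Phi^{-1}(t)\cap U$ is bounded and has volume at most $C/|t|$, where $C$ depends on $\rho$ but not on $t$.
\end{proposition}
\begin{proof}
For $|x|\ge R$, with $R$ large, the Kelvin transform gives
\begin{equation}\label{eq:kelvin}
\wt\Phi(x)=|x|^{-n}\Psi(x/|x|^2),
\end{equation}
where $\Psi$ is harmonic near $\ol{B(0,1/R)}$. The singularity of $\Psi$ at $0$ is removable because $\wt\Phi=O(|x|^{-n-1})$. Cover $U\cap\ol{B(0,R)}$ by finitely many closed balls missing $M$. On these balls and on $\{|x|\ge R\}$, the map $\Phi$ has bounded, globally subanalytic real lifts. The critical values of each lift form a globally subanalytic set of measure zero, hence a finite set.

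Furthermore, there is $m$ such that every line meets every level set of every lift in at most $m$ components. The map $\Phi$ is analytic and non-constant on a connected set, so its level sets are analytic of dimension at most $n+1$. Almost every line parallel to a coordinate axis therefore meets $\Phi^{-1}(t)\cap U$ in a number of points bounded independently of $t$. The area formula for the coordinate projections gives
\[\vol_{n+1}(\Phi^{-1}(t)\cap U\cap B(0,s))\le Cs^{n+1}.\]
By the decay of $\wt\Phi$, the whole level set lies in $B(0,s)$ with $s=C|t|^{-1/(n+1)}$.
\end{proof}

\begin{remark}\label{rem:infinity}
Suppose $\nabla\Psi(0)\ne0$. For smooth $M$ this says that the integral of the unit normal over a Seifert hypersurface is non-zero, as it is for a round sphere. By \eqref{eq:kelvin}, for small $t\ne0$ every ray in an open cone, which depends only on the sign of $t$, meets $\Phi^{-1}(t)$ at distance at least $c|t|^{-1/(n+1)}$ from $0$. Hence $\vol_{n+1}\Phi^{-1}(t)\ge c/|t|$. Also, $\Phi^{-1}(0)\cup\{\infty\}$ is an analytic hypersurface near $\infty$. So if $0$ is non-critical, $\Sigma_0\cup\{\infty\}$ is a Seifert hypersurface in $S^{n+2}$.
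\end{remark}

\begin{lemma}[Flux Lemma]\label{lem:flux}
If $t$ is non-critical, then $\Phi^{-1}(t)$ has no compact component.
\end{lemma}
\begin{proof}
Let $S$ be one. For fixed $z$, the integrand of \eqref{eq:BS} is the scalar product of $v$ with the vector field $x\mapsto J(z-x)/|z-x|^{n+2}$, where $J$ is a skew-symmetric matrix. This field is divergence free and tangent to the spheres centered at $z$, so its flux through $S$ vanishes if $z\notin S$. Integrating over $z\in M_j$ and letting $j\to\infty$, we see that $\nabla\Phi$ has zero flux through $S$. This is impossible, since $\nabla\Phi$ is a nowhere vanishing normal field on the connected hypersurface $S$.
\end{proof}

\section{Boundary values of $\Phi$}\label{sec:bv}

Let $M$ be of class $C^{1,\omega}$. For the moment $\omega$ is any modulus. Put
\[\ol\omega(r)=r\int_r^\infty\frac{\omega(s)}{s^2}\,ds=\int_1^\infty\frac{\omega(rs)}{s^2}\,ds.\]
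This function is concave and non-decreasing, it is at least $\omega$, and it tends to $0$ with $r$. For $r<1$ we have $\ol\omega(r)\ge\omega(1)r\log\frac1r$. Also, $\omega^*$ is non-decreasing and $\omega^*(2r)\le4\omega^*(r)$.

Fix $y\in M$, let $V=y+T_yM$, and use the coordinates $(\zeta,w)$. There is $s_0>0$ such that in the box $|\zeta|,|w|<s_0$ the manifold $M$ is a graph $\zeta=f(w)$ with
\[|Df(w)|\le C\omega(|w|)\le10^{-3},\qquad|f(w)|\le C|w|\,\omega(|w|).\]
In this section $r$ is small, and $s_0$ and all constants are independent of $y$.

\begin{lemma}\label{lem:grad}
On $A_{20}(y,r,V)$ we have $|\nabla\Phi-\nabla\Phi_V|\le C\ol\omega(r)/r$.
\end{lemma}
\begin{proof}
The parts of $M$ and $V$ outside the box contribute $O(1)$ to \eqref{eq:BS}. The segment from $(0,w)$ to $(f(w),w)$ is at distance at least $c(r+|w|)$ from $A_{20}$. So the two integrands, written in the variable $w$, differ by at most $C\omega(|w|)(r+|w|)^{-n-1}$. Finally,
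\[\int_0^\infty\frac{\omega(s)s^{n-1}}{(r+s)^{n+1}}\,ds\le\frac{\omega(r)}r+\int_r^\infty\frac{\omega(s)}{s^2}\,ds\le\frac{2\ol\omega(r)}r.\qedhere\]
\end{proof}

\subsection{The Antipodal Lemma}
By Lemma~\ref{lem:grad}, the restriction of $\Phi-\Phi_V$ to a small punctured disc in the normal plane $\{w=0\}$ has a real lift $u(\zeta)$, and
\begin{equation}\label{eq:osc}
|u(re)-u(re')|\le C\ol\omega(r)\quad\text{for all unit }e,e'\in\C.
\end{equation}
To control the radial derivative we need an exact formula. For $\alpha,\beta\in\C$ write $[\alpha,\beta]=\im(\bar\alpha\beta)$ and $\langle\alpha,\beta\rangle=\operatorname{Re}(\bar\alpha\beta)$. Put
\[g(w)=Df(w)w-f(w),\qquad\text{so that }|g(w)|\le C|w|\,\omega(|w|).\]
For $z=(f(w),w)$ we have $z-\sum w_k\partial_kz=(-g,0)$. Hence, with $v=(e,0)$ and $x=rv$, we get $\det(v,z-x,\partial_1z,\dots,\partial_nz)=[g,e]$. Thus \eqref{eq:BS} becomes
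\begin{equation}\label{eq:radial}
\frac d{dr}u(re)=\frac1\sigma\int_{|w|<s_0}\frac{[g,e]}{(|w|^2+|f-re|^2)^{(n+2)/2}}\,dw+O(1).
\end{equation}
We add this to the same formula for $-e$. Write $|w|^2+|f\mp re|^2=q\mp b$, where $q=|w|^2+r^2+|f|^2$ and $b=2r\langle f,e\rangle$. Abbreviating $\omega(|w|)$ to $\omega$, we have $|b|/q\le|f|/|w|\le C\omega$ and $q=(|w|^2+r^2)(1+O(\omega^2))$. For $m=(n+2)/2$, Taylor's formula gives
\[(q-b)^{-m}-(q+b)^{-m}=2mbq^{-m-1}(1+O(b^2/q^2)).\]
Therefore
\begin{equation}\label{eq:pair}
\frac d{dr}\big(u(re)+u(-re)\big)=\frac{2(n+2)}\sigma\int_{|w|<s_0}\frac{r\,[g,e]\langle f,e\rangle\,(1+O(\omega^2))}{(|w|^2+r^2)^{(n+4)/2}}\,dw+O(1).
\end{equation}
The numerator is now quadratic in $f$. We will integrate \eqref{eq:pair} using
\begin{equation}\label{eq:kernel}
c\min\Big(1,\frac{R^2}{s^2}\Big)\le\int_0^R\frac{s^{n+2}\,r\,dr}{(s^2+r^2)^{(n+4)/2}}\le C\min\Big(1,\frac{R^2}{s^2}\Big).
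\end{equation}

\begin{lemma}[Antipodal Lemma]\label{lem:anti}
If $\omega$ is square Dini, there is $\theta\in\R$ such that $|u(re)-\theta|\le C\omega^*(r)$ for all unit $e$.
\end{lemma}
\begin{proof}
By \eqref{eq:pair} and \eqref{eq:kernel}, the total variation of $u(r)+u(-r)$ on $(0,R)$ is at most
\[C\int_0^{s_0}\omega(s)^2\min\Big(1,\frac{R^2}{s^2}\Big)\frac{ds}s+CR\le C\omega^*(R).\]
So $u(r)+u(-r)$ has a limit $2\theta$ as $r\to0$, and it differs from the limit by at most $C\omega^*(r)$. Now apply \eqref{eq:osc}.
\end{proof}

\subsection{The normal field of a level set}
Assume that $\omega$ is square Dini. For $t\in\R/\Z$ let $e_t(y)$ be the unit normal vector $e^{2\pi i(t-\theta)}$. It is the only normal direction at $y$ along which $\Phi$ tends to $t$. Define $\nu$ on $\Sigma_t$, near $M$, by
\[\nu=\nabla\Phi/|\nabla\Phi|\ \text{ on }\Phi^{-1}(t),\qquad\nu(y)=ie_t(y)\ \text{ for }y\in M.\]

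\begin{lemma}[Normal Lemma]\label{lem:normal}
If $x,x'\in\Sigma_t$, and if $d(x)$ and $\ell=|x-x'|$ are small, then
\[|\nu(x)-\nu(x')|\le C\omega^*(\ell),\qquad|\langle\nu(x),x'-x\rangle|\le C\ell\,\omega^*(\ell+d(x)).\]
\end{lemma}
\begin{proof}
Let $\nu_V=ie^{2\pi i\Phi_V}$ be the direction of $\nabla\Phi_V$. By Lemma~\ref{lem:grad} and interior estimates, on $A_{10}(y,r,V)$ the field $\nabla\Phi/|\nabla\Phi|-\nu_V$ is bounded by $C\ol\omega(r)$, and its derivative by $C\ol\omega(r)/r$. We first treat three special positions of the two points.

\emph{Case 1: $x,x'\in A_{10}(y,r,V)$.} Since $\Phi(x)=\Phi(x')$, Lemma~\ref{lem:grad} shows that $\Phi_V(x)$ and $\Phi_V(x')$ differ by at most $C\ol\omega(r)\ell/r$. As $\ell\le20r$ and $\ol\omega$ is concave,
\[|\nu(x)-\nu(x')|\le C\ol\omega(r)\ell/r\le C\ol\omega(\ell).\]
Moreover $\langle\nu_V(x),x'-x\rangle=|\zeta(x')|\sin2\pi(\Phi_V(x')-\Phi_V(x))$. Therefore $|\langle\nu(x),x'-x\rangle|\le C\ell\,\ol\omega(r)$.

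\emph{Case 2: the points are $y\in M$ and $x=y+re$, where $e$ is a unit normal at $y$.} The Antipodal Lemma gives $|e-e_t(y)|\le C\omega^*(r)$. Since $\nu_V(x)=ie$, we get $|\nu(x)-\nu(y)|\le C\omega^*(r)$ and $|\langle\nu(y),x-y\rangle|\le Cr\omega^*(r)$.

\emph{Case 3: the points are $y,y'\in M$.} Let $r=|y-y'|$. The map $\Phi$ has degree one on the normal circles of radius $r$ about $y$ and $y'$, so each of them contains a point of $\Phi^{-1}(t)$. These two points lie in $A_{10}(y,r,V)$. Cases 1 and 2 give $|\nu(y)-\nu(y')|\le C\omega^*(r)$. Since $\nu(y)$ is normal to $M$, we also have $|\langle\nu(y),y'-y\rangle|\le Cr\omega(r)$.

In general, let $y$ and $y'$ be points of $M$ nearest to $x$ and $x'$. If $d(x)\ge2\ell$, apply Case 1 with $r=d(x)$. Otherwise, consecutive points of the sequence $x,y,y',x'$ are at most $6\ell$ apart, and each consecutive pair falls under Case 2 or Case 3. Adding the estimates proves the first inequality. It also allows us to replace $\nu(y)$ and $\nu(y')$ by $\nu(x)$ in the scalar products, which proves the second.
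\end{proof}

\section{$\Phi$ for three kinds of graphs}\label{sec:ex}

We keep the notation $f,g,u,\theta$ of Section~\ref{sec:bv}, and bound $|u-\theta|$ from below.

\subsection{A graph of class $C^2$}
The following expansion is known for smooth knots; see \cite{BA}, and \cite[Section 5]{BDR} for the circle.

\begin{proposition}\label{prop:C2}
Let $M$ be of class $C^2$, and let $H=\Delta f(0)\in\C$ be its mean curvature vector at $y$. Uniformly in $e$,
\[u(re)=\theta+\frac{[H,e]}{4\pi}\,r\log\frac1r+o\Big(r\log\frac1r\Big).\]
\end{proposition}
\begin{proof}
We have $g(w)=\frac12D^2f(0)(w,w)+o(|w|^2)$, and the mean of the main term over the sphere $|w|=s$ is $Hs^2/(2n)$. In \eqref{eq:radial}, the region $|w|\le r$ contributes $O(1)$. For $|w|\ge r$, replacing the denominator by $|w|^{n+2}$ causes a relative error $O(|w|^2+r^2/|w|^2)$, which also contributes $O(1)$. Hence
\[\frac d{dr}u(re)=\frac{\sigma_{n-1}}{2n\sigma}[H,e]\log\frac1r+o\Big(\log\frac1r\Big).\]
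Use $n\sigma=2\pi\sigma_{n-1}$ and integrate.
\end{proof}

\subsection{A convex graph and a spiral}
Let $\omega$ be a modulus. Put $a(s)=\int\omega(\lambda s)\chi(\lambda)\,d\lambda$, where $\chi\ge0$ is smooth, is supported in $[\frac12,1]$ and has integral one. Then $a$ is non-decreasing and smooth for $s>0$. It satisfies $\omega/2\le a\le\omega$ and $|sa'|+|s^2a''|\le C\omega$. Define
\[f_1(w)=|w|\,a(|w|),\qquad f_2(w)=|w|\,a(|w|)\,e^{i\log|w|}.\]
Both functions satisfy $|Df_k(w)|+|w||D^2f_k(w)|\le C\omega(|w|)$. Since $\omega(s)/s$ is non-increasing, their graphs are of class $C^{1,\omega}$.

\begin{proposition}\label{prop:convex}
If $f=f_1$ and $\omega$ is square Dini, then $|u(re)-\theta|\ge c\,|\im e|\,\ol\omega(r)-Cr$.
\end{proposition}
\begin{proof}
With $s=|w|$ we have $g=s^2a'(s)\ge0$ and $[g,e]=g\im e$. So the integral in \eqref{eq:radial} is $\im e$ times a quantity which is at least $c\int_r^{s_0}a'(s)s^{-1}ds$. By Fubini's theorem and integration by parts,
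\[\int_0^R\!\!\int_r^{s_0}\frac{a'(s)}s\,ds\,dr=a(R)+R\int_R^{s_0}\frac{a'(s)}s\,ds\ge R\int_R^{s_0}\frac{a(s)}{s^2}\,ds\ge\frac{\ol\omega(R)}2-CR.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:spiral}
Let $f=f_2$. If $\omega$ is square Dini, then
\[|u(re)-\theta|\ge c\int_0^r\frac{\omega(s)^2}s\,ds-C\ol\omega(r).\]
Otherwise $u(re)\to+\infty$ as $r\to0$, for every $e$.
\end{proposition}
\begin{proof}
Now $g=(i+sa'/a)f$, so that
\[[g,1]\langle f,1\rangle+[g,i]\langle f,i\rangle=[g,f]=-s^2a(s)^2.\]
Let $U(r)=u(r)+u(-r)+u(ir)+u(-ir)$, and add \eqref{eq:pair} for $e=1$ and $e=i$. The error in the numerator is $O(rs^2\omega^4)$. After decreasing $s_0$, it is absorbed by the main term. Hence
\[-U'(r)\ge c\int_0^{s_0}\frac{rs^{n+1}\omega(s)^2}{(s^2+r^2)^{(n+4)/2}}\,ds-C.\]
By \eqref{eq:kernel},
\[\liminf_{r\to0}U(r)-U(R)\ge c\int_0^R\frac{\omega(s)^2}s\,ds-CR.\]
Both statements now follow from \eqref{eq:osc}.
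\end{proof}

\section{$\Phi$ for a thin hypersurface}\label{sec:thin}

Let $S$ be a smooth compact oriented hypersurface without closed components. It is a domain in a closed smooth hypersurface $Y$, the boundary of a one-sided thickening of $S$. For a compact domain $E\subset Y$ write $E'=\ol{Y\setminus E}$. We call a closed set $W\subset Y$ \emph{$c_0$-thick} if
\[\vol_{n+1}(W\cap B(q,s))\ge c_0s^{n+1}\quad\text{for all }q\in W,\ 0<s\le1.\]
A finite union of $c_0$-thick sets is $c_0$-thick. In this section the constants depend on $S$ and $Y$, but not on $E$.

\begin{lemma}[Thinning Lemma]\label{lem:thin}
There is $c_0>0$ such that $S$ is isotopic in $Y$ to smooth domains $E$ of arbitrarily small volume for which $E'$ is $c_0$-thick.
\end{lemma}
\begin{proof}
Triangulate $Y$ smoothly, with $S$ as a subcomplex. Consider the graph whose vertices are $S'$ and the $(n+1)$-simplices of $S$, and whose edges are the $n$-simplices of $S$. It is connected, since $S$ has no closed components. Choose a spanning tree. For each of its edges fix a small closed geodesic ball in $Y$ about the barycenter of the corresponding $n$-simplex.

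Let $\eps$ be much smaller than the radii of these balls. In each $(n+1)$-simplex of $S$, using its affine coordinates, take a smooth convex body obtained as follows: shrink the simplex towards its barycenter by the factor $1-\eps$, and round it within $\eps$ of its faces of codimension two. Let $W$ be the union of $S'$, the balls and the bodies. Its complement has volume $O(\eps)$. Starting from $S'$ and following the tree, we obtain $W$ by repeatedly attaching an $(n+1)$-disc along an $n$-disc in the boundary. So, once the corners are rounded, $\ol{Y\setminus W}$ is isotopic to $S$.

The set $S'$ and the balls do not depend on $\eps$. Each body is convex in a fixed chart and contains a fixed ball. Hence $W$ is thick with a constant independent of $\eps$.

The corners lie where the boundary of a ball meets $\partial S$ or the boundary of a body, and there the angle is nearly right. Take the signed distances to these two hypersurfaces as two of the coordinates. Then $\ol{Y\setminus W}$ is locally a quadrant times $\R^{n-1}$. Define $E$ by replacing the quadrant with a smooth convex subset, which differs from it only within $\eps'\ll\eps$ of the vertex. Then $E'\supset W$, and a point $q\in E'\setminus W$ is within $C\eps'$ of $W$. The thickness of $E'$ at $q$ follows from that of $W$ for $s\ge2C\eps'$. For smaller $s$ it follows from convexity, because in the chart $q$ lies in a half-space contained in $E'$.
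\end{proof}

\begin{proposition}\label{prop:thin}
Let $E\subset Y$ be a smooth domain without closed components such that $E'$ is $c_0$-thick, and let $M=\partial E$. If the volume of $E$ is small enough, in terms of $Y$ and $c_0$, then $\frac12$ is non-critical, and the normal projection to $Y$ is a homeomorphism $\Sigma_{1/2}\to E$. It is a diffeomorphism off $M$, and the vectors $e_{1/2}(y)$ are not normal to $Y$.
\end{proposition}
\begin{proof}
Put $\vol_{n+1}E=\eta^{n+1}$, and let $\mathbf n$ be the unit normal of $Y$. For a domain $Z\subset Y$,
\[\wt\Phi_Z(x)=\frac1\sigma\int_Z\frac{\langle z-x,\mathbf n(z)\rangle}{|z-x|^{n+2}}\,dz.\]
Both $\wt\Phi_E$ and $-\wt\Phi_{E'}$ are lifts of $\Phi$ where they are defined. Write a point near $Y$ as $x=p+h\mathbf n(p)$ with $p\in Y$, and put $\rho=\dist(p,E')$. Then $\rho\le C\eta$. For $z\in Y$, the distance $|z-x|$ is comparable to $|z-p|+|h|$, and
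\begin{equation}\label{eq:normals}
\langle z-x,\mathbf n(z)\rangle=-h+O(|z-p|^2),\qquad\langle z-x,\mathbf n(p)\rangle=-h+O(|z-p|^2).
\end{equation}

\emph{Step 1.} Suppose $\rho>0$ and $|h|\le\kappa\rho$, where $\kappa$ is a small constant. Differentiating $-\wt\Phi_{E'}$ gives
\[\frac{\partial\Phi}{\partial h}=\frac1\sigma\int_{E'}\left(\frac{\langle\mathbf n(p),\mathbf n(z)\rangle}{|z-x|^{n+2}}-(n+2)\frac{\langle z-x,\mathbf n(z)\rangle\langle z-x,\mathbf n(p)\rangle}{|z-x|^{n+4}}\right)dz.\]
On $E'$ we have $|h|\le\kappa|z-p|$. By \eqref{eq:normals}, the integrand is positive and comparable to $|z-p|^{-n-2}$ within a fixed distance of $p$, and it is bounded elsewhere. By thickness, $E'\cap B(p,2\rho)$ has volume at least $c_0\rho^{n+1}$. So for small $\eta$ we have $c/\rho\le\partial\Phi/\partial h\le C/\rho$, with $C$ independent of $\kappa$. Fix $\kappa$ with $2C\kappa<1$. Then $\Phi$ is an injective immersion of the segment $|h|\le\kappa\rho$ into $\R/\Z$.

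\emph{Step 2.} We show that, for small $\eta$, every $x\in\Phi^{-1}(\frac12)$ lies on such a segment. Since $|\wt\Phi_E(x)|\le C\eta^{n+1}\dist(x,E)^{-n-1}$, the point $x$ is within $C\eta$ of $E$. In particular $|h|\le C\eta$. We have $\int_E|z-p|^{-n}dz\le C\eta$. So if $x\notin E$, then \eqref{eq:normals} gives
\[\wt\Phi_E(x)=-\operatorname{sgn}(h)I(E)+O(\eta),\qquad\text{where }I(Z)=\frac{|h|}\sigma\int_Z\frac{dz}{|z-x|^{n+2}}.\]
If $h=0$, this forces $x\in E\setminus M$, and we are done. Let $h\neq0$. As $h\to0$, the quantity $I(Y)$ tends, uniformly in $p$, to its value $\frac12$ for a hyperplane. Since $0\le I(E)\le I(Y)$ and $\Phi(x)=\frac12$, we must have $I(E)=\frac12+o(1)$ and $I(E')=o(1)$ as $\eta\to0$. On the other hand, thickness at a point of $E'$ nearest to $p$, with $s=|h|+\rho$, gives $I(E')\ge c|h|/(|h|+\rho)$. Hence $|h|\le\kappa\rho$.

\emph{Step 3.} By Steps 1 and 2, the value $\frac12$ is non-critical, and $x\mapsto p$ is an injective local diffeomorphism from $\Phi^{-1}(\frac12)$ to $E\setminus M$. It extends by the identity of $M$ to the compact set $\Sigma_{1/2}$, so its image is closed in $E\setminus M$. The image accumulates at every point of $M$, so it meets every component of $E$. Thus $\Sigma_{1/2}\to E$ is a continuous bijection. Finally, $e_{1/2}(y)$ is a limit of directions $(x-y)/|x-y|$ with $x\in\Phi^{-1}(\frac12)$ tending to $y$. These points satisfy $|h|\le\kappa|p-y|$, so the limit is not $\pm\mathbf n(y)$.
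\end{proof}

\section{$\Phi$ for a Lipschitz embedding}\label{sec:lip}

In this section $M=\phi(M_0)$, where $M_0$ is smooth, closed and oriented, and $\phi$ is a bi-Lipschitz homeomorphism of $\R^{n+2}$. Then $M$ bounds a Lipschitz chain, so $\Phi$ is defined and \eqref{eq:BS} holds.

\begin{proposition}
For all $t\ne0$ we have $\vol_{n+1}\Phi^{-1}(t)\le C/|t|$.
\end{proposition}
\begin{proof}
The proof of Proposition~\ref{prop:far} applies on $\{d\ge1\}$. Since $\vol_n(M\cap B(y,R))\le CR^n$, formula \eqref{eq:BS} gives $|\nabla\Phi|\le C/d$. So the real lifts, vanishing at $0$, of the maps $\xi\mapsto\Phi(x+d(x)\xi)-\Phi(x)$ with $0<d(x)\le1$ form a precompact family of harmonic functions on $B(0,1)$.

No limit of this family is constant. This is clear if $d(x)$ stays away from $0$. If $d(x)\to0$, then along a subsequence the rescaled copies of $M$ converge to $\phi_\infty(V)$, where $V$ is an $n$-plane and $\phi_\infty$ is a bi-Lipschitz homeomorphism. The rescaled maps converge on the connected complement of $\phi_\infty(V)$ to a harmonic map. The degree of a solid angle map on a loop is a linking number, so the limit has degree $\pm1$ on the image of a meridian of $V$. By analyticity it is not constant on $B(0,1)$.

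Let $\psi$ be a non-constant harmonic function on $B(0,1)$. At any point its first non-constant Taylor term, of degree $m$ say, is non-zero on $n+2$ independent directions. Near that point, by Rolle's theorem, lines in these directions meet the level sets of all functions close to $\psi$ at most $m$ times. This bounds their volume locally. By compactness, $\vol_{n+1}(\Phi^{-1}(t)\cap B(x,d(x)/2))\le Cd(x)^{n+1}$. The shell $\{r/2\le d\le r\}$ is covered by $Cr^{-n}$ such balls, and we sum over dyadic $r\le1$.
\end{proof}

\begin{proposition}
For $n=1$ there is such an $M$, unknotted and smooth except at one point, for which no $\Sigma_t$ is a topological surface with boundary.
\end{proposition}
\begin{proof}
By a \emph{handle at level $t$} we mean a compact surface of genus one, with one boundary circle, which lies in $\Phi^{-1}(t)$ and contains no critical point. By the implicit function theorem, a handle persists if $t$ is changed slightly and $\Phi$ is changed slightly in $C^1$ near the handle.

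The solid angle map of a trefoil has a handle, because the trefoil does not bound a disc. Let $V$ be a line through $0$, and place a very small trefoil $L$ near a point of $B(0,1)\setminus V$. At the scale of $L$ the map $\Phi_V$ is almost constant, so $\Phi_V+\Phi_L$ has a handle in $B(0,1)$. We can turn $V\cup L$ into an unknotted curve $W$ by a connected sum along one arc in $B(0,1)$ and a crossing change along another. In general position the arcs miss the two core circles of the handle, and we shrink the handle so that they miss it entirely. If both operations are performed close to the arcs, they add the boundary of a $2$-chain of arbitrarily small area, away from the handle. So $\Phi_W$ has a handle in $B(0,1)$, and $W$ is the image of $V$ under a diffeomorphism supported in $B(0,1)$. Rotating $W$ about $V$ by the angle $2\pi\alpha$ shifts the level of the handle by $\alpha$.

Let $M_0$ be a smooth unknot which agrees with $V$ near $0$. For large $k$ let $B_k$ be a ball of radius $4^{-k}$ centered on $V$ at distance $2^{-k}$ from $0$. Define $M$ by inserting a scaled and rotated copy of $W$ into each $B_k$. It is a bi-Lipschitz image of $M_0$, and the $k$-th insertion adds the boundary of a chain in $B_k$ of area at most $C16^{-k}$. On $B_k$, the gradient of $\Phi_{M_0}-\Phi_V$ and the total gradient due to the other insertions are bounded uniformly in $k$. The later insertions change $\Phi$ there by $O(4^{-k})$. So after rescaling $B_k$ to unit size, $\Phi$ differs from the map of the rotated $W$ by $c_k+o(1)$ in $C^1$, where the constant $c_k$ depends only on the earlier rotations.

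Choose the rotations inductively so that the levels of the handles, shifted by $c_k$, form a dense sequence in $\R/\Z$. Then, for every $t$, infinitely many $B_k$ contain a handle at level $t$. So no neighborhood of $0$ in $\Sigma_t$ embeds in the plane.
\end{proof}

\section{The Seifert hypersurfaces given by $\Phi$}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
There are no critical points in $N\setminus M$, so the first statement follows from Proposition~\ref{prop:far}. That proposition and Lemma~\ref{lem:volnear} give the third.

Let $t\ne0$ be non-critical. Then $\Phi^{-1}(t)$ is a bounded analytic hypersurface, closed in $\R^{n+2}\setminus M$ and cooriented by $\nabla\Phi$. By the Open Book Lemma~\ref{lem:book}, its closure is $\Sigma_t$, which is a locally flat submanifold with boundary $M$. The map $\Phi$ has degree one on the positive meridians of all components of $M$, so $\Sigma_t$ can be oriented compatibly with $M$. It has no closed components by the Flux Lemma~\ref{lem:flux}.
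\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be square Dini. By the Normal Lemma~\ref{lem:normal} and the smoothness of $\Phi^{-1}(t)$, the field $\nu$ has modulus of continuity $C\omega^*$ on the compact set $\Sigma_t$, and $\langle\nu(x),x'-x\rangle=o(|x'-x|)$ uniformly on it. Whitney's extension theorem \cite{Whitney} says that, under these conditions, there is a $C^1$ function $G$ on $\R^{n+2}$ with $G=0$ and $\nabla G=\nu$ on $\Sigma_t$. Near $\Sigma_t$ the set $Z=G^{-1}(0)$ is a $C^1$ hypersurface, which the $C^1$ submanifold $M$ locally divides into two halves. The set $\Phi^{-1}(t)$ is open and closed in $Z\setminus M$. It contains exactly one of the halves, because $M$ is the boundary of the topological manifold $\Sigma_t$. This proves the first statement.

For the lower bounds fix $y\in M$. For each small $r$ choose a unit normal $e=e(r)$ with $x=y+re\in\Sigma_t$. Then $e(r)\to e_t(y)$, and
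\[|\langle\nu(y),x-y\rangle|=r\,|\sin2\pi(u(re)-\theta)|.\]
Join $y$ to $x$ by a path in $\Sigma_t$ of length at most $2r$. Along it $|\nu-\nu(y)|\le2\mu_t(r)$, so the left hand side is at most $4r\mu_t(r)$. Hence
\begin{equation}\label{eq:lower}
\mu_t(r)\ge c\,|u(re(r))-\theta|.
\end{equation}

Take any smooth closed oriented $n$-manifold in $\R^{n+2}$. Using cut-off functions, modify it near two points $y_1$ and $y_2$, so that it becomes the graph of $f_1$ and of $f_2$ there. The result $M$ is of class $C^{1,\omega}$. Suppose $\omega$ is square Dini. There are only two values of $t$ with $e_t(y_1)=\pm1$. For the others, \eqref{eq:lower} and Proposition~\ref{prop:convex} give $\ol\omega(r)\le C\mu_t(r)$, because $\ol\omega(r)/r\to\infty$. Then \eqref{eq:lower} and Proposition~\ref{prop:spiral} give $\int_0^r\omega(s)^2s^{-1}ds\le C\mu_t(r)$. This is the second statement.

Suppose $\omega$ is not square Dini. By Proposition~\ref{prop:spiral}, every level set of $\Phi$ meets every normal half-line at $y_2$ in points accumulating at $y_2$. A tangent hyperplane to $\Sigma_t$ at $y_2$ would have to contain both $T_{y_2}M$ and the normal plane. This proves the third statement.

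Finally, let $M$ be of class $C^2$. The upper bound is the first statement for $\omega(s)=\min(s,1)$. At a point $y\in M$ farthest from the origin, the mean curvature vector $H$ is non-zero. So $[H,e_t(y)]\ne0$ for all but two values of $t$, and the lower bound follows from \eqref{eq:lower} and Proposition~\ref{prop:C2}.
\end{proof}

\begin{remark}
The last argument shows that, for $M$ of class $C^2$, the hypersurface $\Sigma_t$ can be of class $C^{1,1}$ only if the mean curvature vector of $M$ is everywhere tangent to it. Exceptional values do occur: if $M$ bounds a domain in a hyperplane, then this domain is $\Sigma_{1/2}$. We do not classify the exceptional cases.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The condition is necessary by Theorem~\ref{thm:flat}. Conversely, take a domain $E$ of small volume from the Thinning Lemma~\ref{lem:thin}, and let $M=\partial E$. By Proposition~\ref{prop:thin}, the value $\frac12$ is non-critical. By Theorem~\ref{thm:main}, $\Sigma_{1/2}$ is a $C^1$ submanifold with boundary, and its tangent space at $y\in M$ is spanned by $T_yM$ and $e_{1/2}(y)$. Proposition~\ref{prop:thin} now shows that the projection $\Sigma_{1/2}\to E$ is a $C^1$ diffeomorphism. So $\Sigma_{1/2}$ is the normal graph of a function $h\in C^1(E)$. The graphs of $sh$, $s\in[0,1]$, form an isotopy from $E$ to $\Sigma_{1/2}$, and $E$ is isotopic to $S$.
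\end{proof}

\end{document}
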